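\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16.5cm, 24.2cm}, centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\inv}{{-1}}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\low}[2]{{#1}_{({#2})}}
\newcommand{\st}{{\bf s}}
\newcommand{\ta}{{\bf t}}
\newcommand{\ba}{{\bf b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tK}{\widetilde K}
\newcommand{\prot}{\mathcal H_{\mathrm{pr}}}
\newcommand{\ham}{H_{\mathrm K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
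\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE A short proof of the equivalence between\\[.5ex]
Kitaev models and Hopf algebra gauge theory}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Meusburger proved that the Kitaev model for a finite-dimensional semisimple Hopf
algebra $H$ and the lattice gauge theory for its Drinfeld double $D(H)$ have
isomorphic operator algebras, with matching gauge symmetries and curvatures. In
particular, the quantum moduli algebra is the algebra of operators on the protected
space. We give a short proof of these statements, for the same map and under the same
hypotheses. It rests on the observation that the holonomy along an initial segment of a
face factorises into a part of a vertex operator and a part of a face operator. This
identity shows that the map is bijective and computes the curvatures. Together with its
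Poincar\'e dual, it also provides two sets of generators on which the actions of the
vertex and of the face operators can be read off.
\end{abstract}

\section{Introduction}

{\bf Motivation}\newline
A finite-dimensional semisimple Hopf algebra $H$ and a ribbon graph $\Gamma$ with
vertex set $V$ and edge set $E$ define two lattice models. The first is the Kitaev model
\cite{Ki,BMCA}. Its operators form the tensor power $\mathcal H(H)^{\oo E}$ of the
Heisenberg double, and its ground states form the {\em protected space} $\prot$. The
second is the combinatorial quantisation of Chern-Simons theory \cite{AGS,BR} for the
Drinfeld double $D(H)$, which was recast as a Hopf algebra gauge theory in \cite{MW}.
Imposing gauge invariance and flatness on its algebra of functions $\cA^*_\Gamma$
produces the {\em quantum moduli algebra} $\mathcal M_\Gamma$.

Meusburger \cite{Me} proved that the two models are equivalent. Her proof develops a
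calculus of holonomies on a thickened graph and derives the commutation relations of the
vertex and face operators. It establishes injectivity of the comparison map through
auxiliary maps on vertex neighbourhoods, which are themselves not injective, and
compatibility with gauge transformations by following each face through the vertices it
meets. The holonomy calculus was developed further in \cite{Vo,Sz}, and a Poisson
analogue of the equivalence was found by Spies \cite{Sp}. We know of no second proof of
the equivalence itself.

\medskip
{\bf Main results}\newline
We give a short proof of the three main theorems of \cite{Me}, which can be stated
together as follows. All terms are defined in Sections \ref{sec:background} to
\ref{sec:hol}.

\begin{theorem*}[{\cite[Theorems 6.1, 7.3, 7.6, 8.1, 8.3, Proposition 8.2]{Me}}]
Let $H$ be a finite-dimensional semisimple Hopf algebra over a field of characteristic
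zero and $\Gamma$ a regular ciliated ribbon graph.
\begin{compactenum}
\item The holonomies of the edge paths $p_{e,\pm}$ define an algebra isomorphism
$\chi:\cA^*_\Gamma\to\mathcal H(H)^{op\oo E}$.
\item Conjugation with vertex and face operators makes $\mathcal H(H)^{op\oo E}$ a right
module algebra over $D(H)^{\oo V}$, and $\chi$ is an isomorphism of module algebras. It
restricts to an isomorphism $\cA^*_{\Gamma\,inv}\to\mathcal H(H)^{op\oo E}_{inv}$.
\item The map $\chi$ sends the curvature of each face to the product of the vertex and
face operator at its cilium. It restricts to an algebra isomorphism
$\mathcal M_\Gamma\to\mathcal H(H)^{op\oo E}_{flat}\cong\End(\prot)^{op}$.
\end{compactenum}
\end{theorem*}

No result proved in \cite{Me} is used. We assume only textbook facts on Hopf algebras and
the existence of the module algebra $\cA^*_\Gamma$ from \cite{MW}, which is needed to
state the theorem.

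\medskip
{\bf Description of the proof}\newline
We write holonomies as matrices with operator coefficients, which shortens the
verification that $\chi$ respects the relations. The rest of the argument differs from
\cite{Me} in three ways.

$\bullet$ {\bf Bijectivity:} We prove surjectivity instead of injectivity. The product of
the edge holonomies along an initial segment of a face telescopes to a product of a
matrix with values in $H^*$ and a matrix with values in $H$. As $D(H)=H^*\oo H$, both
factors can be recovered from the product, and their successive quotients are the
triangle operators. A dimension count finishes the proof. For a complete face, the same
identity is the formula for the curvature.

$\bullet$ {\bf Gauge symmetries:} A face operator can overlap with an edge holonomy in
many ways. We therefore test it on the holonomies of the {\em dual} edges, which generate
the operator algebra by the dual telescoping identity. Vertex and face operators are then
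treated by two one-line computations that are mirror images of each other.

$\bullet$ {\bf Flatness:} The module algebra structure is transported from the gauge
theory, so the commutation relations between vertex and face operators are not required
as an input. The invariants turn out to be the commutant of these operators, which
replaces the centrality computations with Haar integrals.

The theorem, the map $\chi$ and the cancellation around a complete face are due to
\cite{Me}. The matrix notation is that of \cite{AGS,BR}, and our relation
\eqref{eq:pentagon} is a form of the pentagon relation for the Heisenberg double
\cite{Ka}. Dressing independent variables with partial products to obtain exchange
relations is a known device, see \cite{AM,FSW}. We treat the two orientations of an edge
symmetrically, as in \cite{Sz}. The closest precedent for the first step is \cite{Sp}. As
we recall it, the inverse of the Poisson map there is also built by factorising
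holonomies along parts of faces, and our surjectivity argument should be regarded as a
Hopf algebra version of this idea.

{\bf Structure of the article:} Section \ref{sec:background} fixes the notation, and
Sections \ref{sec:kitaev} and \ref{sec:gauge} describe the two models in it. Section
\ref{sec:hol} contains the two lemmas on holonomies that carry the proof. Parts 1 and 2
of the theorem are deduced in Section \ref{sec:iso} and part 3 in Section
\ref{sec:moduli}.

\section{Background}\label{sec:background}

\subsection{Hopf algebras}

Let $H$ be a finite-dimensional semisimple Hopf algebra over a field of characteristic
zero, and let $\{x_i\}$ and $\{\alpha^i\}$ be dual bases of $H$ and $H^*$. We use Sweedler
notation. For elements denoted $\alpha$ it refers to the comultiplication of $H^*$. The
following facts are standard \cite{K,Ra}.

The {\bf Drinfeld double} $D=D(H)$ is a Hopf algebra with Hopf subalgebras $H^{*cop}$ and
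$H$ such that the multiplication $H^*\oo H\to D$, $\alpha\oo h\mapsto\alpha h$ is
bijective. The antipodes of $H$, $H^*$ and $D$ are involutions \cite{LR}. The element
$R=\Sigma_i\,x_i\oo\alpha^i\in D\oo D$ satisfies
\begin{align}\label{eq:R}
&R\,\Delta(k)=\Delta^{op}(k)\,R\quad\forall k\in D, &
&(S\oo\id)R=(\id\oo S)R=R^\inv,\\
&(\Delta\oo\id)R=R_{13}R_{23}, & &(\id\oo\Delta)R=R_{13}R_{12},\nonumber
\end{align}
and hence $(S\oo S)R=R$. The {\bf Haar integrals} $\ell\in H$ and $\eta\in H^*$ are the
two-sided integrals with counit $1$. As an algebra, $D^*$ is $H^{op}\oo H^*$, and its Haar
integral $\lambda=\ell\oo\eta$ satisfies $\lambda(kk')=\lambda(k'k)$ for all $k,k'\in D$.

\subsection{Matrix notation}

A {\bf matrix} over an algebra $\cB$ is an element $M$ of the algebra $D\oo\cB$. Its
{\bf coefficients} are the elements $M(\phi)=(\phi\oo\id)M\in\cB$ for $\phi\in D^*$. In the
expressions $\Delta(M)$, $\epsilon(M)$ and $S(M)$, the maps are applied to the factor $D$.
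We write $M^1,M^2\in D\oo D\oo\cB$ for $M$ placed in the first or the second copy of $D$.
These superscripts are not powers.

Two matrices are {\bf decoupled}, written $M\perp N$, if the coefficients of $M$ commute
with those of $N$. This means $M^1N^2=N^2M^1$, and it implies $S(MN)=S(N)S(M)$.

A matrix $P\in H^*\oo\cB$ is of {\bf vertex type} if $\Delta(P)=P^2P^1$ and
$\epsilon(P)=1$. A matrix $Q\in H\oo\cB$ is of {\bf face type} if $\Delta(Q)=Q^1Q^2$ and
$\epsilon(Q)=1$. These conditions say that the associated linear maps $H\to\cB$ and
$H^*\to\cB$ are algebra morphisms. A product of decoupled matrices of one type is again of
that type. The antipode axiom and \eqref{eq:R} give
\begin{align}\label{eq:types}
S(P)=P^\inv,\qquad S(Q)=Q^\inv,\qquad P^1P^2R=RP^2P^1,\qquad RQ^1Q^2=Q^2Q^1R.
\end{align}

\subsection{Ribbon graphs}

Let $\Gamma$ be a finite directed graph without isolated vertices. An {\bf arrow} is an
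edge $e\in E$ or a reversed edge $-e$. An arrow $a$ runs from the vertex $\st(a)$ to the
vertex $\ta(a)=\st(-a)$. The edge ends at a vertex $v$ correspond to the arrows with target
$v$, and $\Gamma$ is a {\bf ciliated ribbon graph} if these arrows are linearly ordered
for each $v$. The notations $a<b$ and $a\leq b$ include the condition $\ta(a)=\ta(b)$.

Let $a^+$ be the arrow directly after $a$, or the minimal arrow at $\ta(a)$ if $a$ is
maximal. The {\bf faces} of $\Gamma$ are the cycles of the permutation $a\mapsto-a^+$. A
face contains the cilium at $v$ if it contains the maximal arrow at $v$. In these terms,
\cite[Definition 2.17]{Me} reads as follows.

\begin{definition}\label{def:regular}
A ciliated ribbon graph is {\bf regular} if it has neither loops nor multiple edges, no
face contains both an arrow and its reverse, and each face contains precisely one cilium.
\end{definition}

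From now on $\Gamma$ is regular. Its faces are then in bijection with its vertices. The
face that contains the cilium at $v$ is a closed path $f(v)=a_n\circ\ldots\circ a_1$ based
at $v$, with
\begin{align}\label{eq:face}
-a_1\text{ minimal at }v,\qquad a_j<a_j^+=-a_{j+1}\;\text{ for }j<n,\qquad
a_n\text{ maximal at }v.
\end{align}
We write $\ba(a)=v$ if the arrow $a$ belongs to $f(v)$.

\section{Kitaev models}\label{sec:kitaev}

The operator algebra of the Kitaev model \cite{Ki,BMCA} is $\cE=\End(H^{\oo E})$. For
$h\in H$ and $\alpha\in H^*$, the {\bf triangle operators} of the arrows $\pm e$ act on the
copy of $H$ at $e$ by
\begin{align*}
L^h_e\,k=hk,\qquad T^\alpha_e\,k=\langle\alpha,\low k2\rangle\,\low k1,\qquad
L^h_{-e}\,k=kS(h),\qquad T^\alpha_{-e}\,k=\langle\alpha,S(\low k1)\rangle\,\low k2.
\end{align*}
The operators for $-e$ are those for $e$ conjugated with the antipode $S_e$ of this copy.
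In \cite{Me} they are denoted $L^{S(h)}_{e-}$ and $T^{S(\alpha)}_{e-}$. As $\Delta$ is
multiplicative, every arrow $a$ satisfies
\begin{align}\label{eq:heis}
T^\alpha_aL^h_a=\langle\low\alpha1,\low h2\rangle\,L_a^{\low h1}T_a^{\low\alpha2}.
\end{align}
This is the defining relation of the {\bf Heisenberg double} $\mathcal H(H)=H\oo H^*$.
Every $g\in\End(H)$ equals $\Sigma_i\,L^{\psi(x_i)}T^{\alpha^i}$ with
$\psi(k)=g(\low k2)S(\low k1)$, because $\psi(\low k2)\low k1=g(k)$. Hence the algebra
morphism $\rho:\mathcal H(H)^{\oo E}\to\cE$, $(h\oo\alpha)_e\mapsto L^h_eT^\alpha_e$ is
surjective, and it is bijective for dimensional reasons. We use it to identify the two
algebras.

\begin{definition}[\cite{Ki,BMCA}]
Let $c_1<\ldots<c_m$ be the arrows with target $v$ and $f(v)=a_n\circ\ldots\circ a_1$. The
{\bf vertex operators} of $v$ and the {\bf face operators} of $f(v)$ are
$$A_v^h=L_{c_1}^{\low h1}\cdots L_{c_m}^{\low hm},\qquad\qquad
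B_v^\alpha=T_{a_n}^{\low\alpha1}\cdots T_{a_1}^{\low\alpha n}.$$
The {\bf protected space} $\prot$ is the image of the {\bf Hamiltonian}
$\ham=\Pi_{v\in V}A_v^\ell\cdot\Pi_{v\in V}B_v^\eta$.
\end{definition}

Write $(k)_v\in D^{\oo V}$ for the element with entry $k$ at $v$ and $1$ elsewhere. The
gauge transformations of an operator $O\in\cE$ in \cite{Me} are given by
\begin{align}\label{eq:kitaction}
O\lhd(\alpha h)_v=A_v^{S(\low h2)}\,B_v^{S(\low\alpha1)}\;O\;
B_v^{\low\alpha2}\,A_v^{\low h1}.
\end{align}
That this is an action of $D^{\oo V}$ will be proved in Theorem \ref{th:gauge}. We denote
by $\cE_{inv}$ the set of operators with $O\lhd(k)_v=\epsilon(k)O$ for all $k$ and $v$, and
we set $\cE_{flat}=\cE_{inv}\cdot\Pi_{v\in V}(A_v^\ell B_v^\eta)$. These are the spaces
$\mathcal H(H)^{\oo E}_{inv}$ and $\mathcal H(H)^{\oo E}_{flat}$ from the introduction.

We now collect the triangle operators of an arrow $a$ into matrices over $\cE$:
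$$X_a=\Sigma_i\,\alpha^i\oo L_a^{x_i},\qquad Y_a=\Sigma_i\,x_i\oo T_a^{\alpha^i},\qquad
W_a=X_aY_a.$$
Then $X_a$ is of vertex type, $Y_a$ is of face type and $W_a(h\oo\alpha)=L_a^hT_a^\alpha$.
Operators on different edges commute, and $H$ is associative and coassociative. This gives
\begin{align}\label{eq:local}
X_a\perp X_b\;\text{ and }\;Y_a\perp Y_b\;\text{ for }a\neq b,\qquad\qquad
X_a\perp Y_b\;\text{ for }a\neq\pm b.
\end{align}
The vertex and face operators are the coefficients of the matrices
\begin{align}\label{eq:AB}
A_v=\Sigma_i\,\alpha^i\oo A_v^{x_i}=X_{c_1}\cdots X_{c_m},\qquad\qquad
B_v=\Sigma_i\,x_i\oo B_v^{\alpha^i}=Y_{a_n}\cdots Y_{a_1}.
\end{align}
All exchange relations in this article come from the following relations on one edge.

\begin{lemma}\label{lem:edge}
For each arrow $a$ one has
$$W_a^1X_a^2=R\,X_a^2W_a^1,\qquad Y_a^1W_a^2=W_a^2Y_a^1R,\qquad
W_a^1W_a^2=R\,\Delta(W_a),\qquad S(W_a)=W_{-a}.$$
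\end{lemma}
\begin{proof}
We omit the index $a$. In matrix form, \eqref{eq:heis} reads
\begin{align}\label{eq:pentagon}
Y^1X^2=X^2R\,Y^1,
\end{align}
as one sees by pairing the first copy of $D$ with $\alpha$ and the second with $h$. With
\eqref{eq:types} we obtain
$$W^1X^2=X^1X^2RY^1=RX^2W^1,\qquad\qquad Y^1W^2=X^2RY^1Y^2=W^2Y^1R,$$
and then $W^1W^2=RX^2X^1Y^1Y^2=R\Delta(W)$.

It suffices to prove the last identity for $a=e\in E$. Applying the coefficients of $W_e$
to $k\in H$ gives
$w(k)=\Sigma_i\,\alpha^i\low k2\oo x_i\low k1=R_{21}\Delta^{op}(k)\in D\oo H$. By
\eqref{eq:R} one has $(S\oo S)w(k)=\Delta(S(k))R_{21}=w(S(k))$. Hence
$(S\oo\id)w(k)=(\id\oo S)w(S(k))$, which is the claim.
\end{proof}

\section{Hopf algebra gauge theory}\label{sec:gauge}

We recall the $D$-valued gauge theory from \cite{MW}, in the conventions of
\cite[Section 4]{Me}. It is convenient to work with the opposite algebra
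$\cA=(\cA^*_\Gamma)^{op}$, so that $\chi$ becomes an algebra morphism from $\cA$ to $\cE$.

Let $\widehat\cA$ be the tensor product of one copy of the vector space $D^*$ for each
arrow. Denote by $u_a$ the matrix whose coefficient $u_a(\phi)$ has the entry $\phi$ at $a$
and $1$ elsewhere. We regard $\cA=D^{*\oo E}$ as a subspace of $\widehat\cA$ by replacing
the entry $\phi$ at each edge $e$ with the entries $\low\phi1$ at $e$ and $S(\low\phi2)$ at
$-e$. The antipode appears because we treat all edge ends as incoming. The copy of $D^*$
for the edge $e$ then consists of the coefficients $U_e(\phi)$, where
$$U_a=u_a\,S(u_{-a}).$$

\begin{theorem}[\cite{MW}]\label{th:MW}
The space $\widehat\cA$ has an algebra structure and a $D^{\oo V}$-right module structure
with the following properties, and $\cA$ is a subalgebra and a submodule.
\begin{compactenum}
\item One has $u_a\perp u_b$ if $\ta(a)\neq\ta(b)$. A pure tensor is the product of its
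entries, arranged such that at each vertex larger arrows stand to the left of smaller ones.
\item One has $u_a^1u_b^2=R\,u_b^2u_a^1$ for $a<b$. For $e\in E$ one has
$u_e^1u_e^2=R\,\Delta(u_e)$ and $u_{-e}^2u_{-e}^1=\Delta(u_{-e})$.
\item The action on coefficients is $u_a\lhd(k)_v=k\,u_a$ for $v=\ta(a)$ and
$u_a\lhd(k)_v=\epsilon(k)\,u_a$ otherwise. It satisfies
$(xy)\lhd(k)_v=(x\lhd(\low k2)_v)\,(y\lhd(\low k1)_v)$ for all $x,y\in\widehat\cA$.
\end{compactenum}
\end{theorem}

The product rule in 3.~says that $\cA^*_\Gamma=\cA^{op}$ is a right module algebra. The
matrix $U_a$ is invariant at all vertices other than its endpoints, where it transforms as
\begin{align}\label{eq:Uaction}
U_a\lhd(k)_{\ta(a)}=k\,U_a,\qquad\qquad U_a\lhd(k)_{\st(a)}=U_a\,S(k).
\end{align}
The {\bf curvature} $C_v$ of the face $f(v)=a_n\circ\ldots\circ a_1$ is defined as the
product $U_{a_n}\cdots U_{a_1}$ with respect to the {\em undeformed} multiplication of
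$D^{*\oo E}$. Thus $C_v(\phi)\in\widehat\cA$ is the tensor with entries
$\low\phi1,S(\low\phi2),\ldots,\low\phi{2n-1},S(\low\phi{2n})$ at the distinct arrows
$a_n,-a_n,\ldots,a_1,-a_1$. The {\bf quantum moduli algebra} is
$\mathcal M_\Gamma=\cA_{inv}\cdot\Pi_{v\in V}C_v(\lambda)$, where $\cA_{inv}$ is the
subalgebra of invariants.

We need two consequences of these definitions. Both are familiar from \cite{AGS,MW}.

\begin{lemma}\label{lem:gauge}
One has $C_v=U_{a_n}\cdots U_{a_1}$ also with respect to the multiplication of $\cA$. The
matrices $M_a=U_a$ satisfy
\begin{compactenum}[\rm (R1)]
\item $\epsilon(M_a)=1$ and $S(M_a)=M_{-a}$ for all arrows $a$,
\item $M_e^1M_e^2=R\,\Delta(M_e)$ for $e\in E$,
\item $M_a^1M_b^2=R\,M_b^2M_a^1$ for $a<b$,
\item $M_a\perp M_b$ if $a$ and $b$ have no common vertex.
\end{compactenum}
\end{lemma}
\begin{proof}
The two factors of $U_a$ are decoupled, which gives (R1). For $w=S(u_{-e})$ one has
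$w^1w^2=\Delta(w)$ and hence $U_e^1U_e^2=u_e^1u_e^2w^1w^2=R\Delta(U_e)$. Relations (R3)
and (R4) follow from Theorem \ref{th:MW} because, apart from $u_a$ and $u_b$ in (R3), the
factors of $U_a$ and $U_b$ belong to pairwise distinct vertices.

By \eqref{eq:face} we have $U_{a_n}\cdots U_{a_1}=u_{a_n}N_{n-1}\cdots N_1S(u_{-a_1})$ with
$N_j=S(u_{a_j^+})\,u_{a_j}$. For $c<b$, applying $S$ to the second copy of $D$ in
$u_c^1u_b^2=Ru_b^2u_c^1$ yields $u_c^1S(u_b)^2=S(u_b)^2R^\inv u_c^1$. For $c<a_j$ the two
$R$-matrices in $u_c^1N_j^2$ therefore cancel, and $u_c\perp N_j$. As the matrices $N_j$
belong to disjoint pairs of consecutive arrows, they are pairwise decoupled. Since $a_n$ is
maximal and $-a_1$ is minimal, the coefficients of the product can thus be put into the
order of Theorem \ref{th:MW}, 1., and they equal $C_v(\phi)$.
\end{proof}

\section{Holonomies in the Kitaev model}\label{sec:hol}

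\subsection{Holonomies of edges and dual edges}

Each arrow $a$ occurs in one vertex operator and in one face operator. Let $P_a$ be the
product of the factors to the left of $X_a$ and $Q_a$ the product of the factors to the
right of $Y_a$ in \eqref{eq:AB}:
$$A_{\ta(a)}=P_a\,X_a\cdots,\qquad\qquad B_{\ba(a)}=\cdots Y_a\,Q_a.$$
By \eqref{eq:local}, $P_a$ is of vertex type and $Q_a$ is of face type. One can picture
$W_a$ as a transport along the diagonal of the thickened edge. Each end of this diagonal
can be joined to a cilium either around a vertex or along a face. We use three of the four
possibilities.

\begin{definition}\label{def:K}
For an arrow $a$ we define the invertible matrices
$$K_a=P_a\,W_a\,P_{-a}^\inv,\qquad\qquad \tK_a=Q_{-a}^\inv\,W_a\,Q_a,\qquad\qquad
Z_a=P_a\,W_a\,Q_a.$$
We call $K_a$ the {\bf edge holonomy} and $\tK_a$ the {\bf dual edge holonomy} of $a$.
\end{definition}

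\begin{remark}\label{rem:compare}
For $e\in E$ one has $K_e(\phi)=\Hol_{p_{e,\pm}}(\phi)$ in the notation of \cite{Me}. To
see this, recall that holonomies are defined there as linear maps $D^*\to D^{*\oo E}$. They
are composed by convolution with respect to the undeformed multiplication, and their values
are then viewed as operators via $\rho$. The elementary paths $r(\bar e)$ and $r(e)$ have
the holonomies $h\oo\alpha\mapsto\epsilon(\alpha)(h\oo1)_e$ and
$h\oo\alpha\mapsto\epsilon(h)(1\oo\alpha)_e$, that is, $X_e$ and $Y_e$. For the arrow $-e$,
these maps are followed by the antipode of $D^*$. Under $\rho$ this antipode becomes
conjugation with $S_e$, because $S(W_e)=W_{-e}$. So one obtains $X_{-e}$ and $Y_{-e}$.

The path $p_{e,+}$ of \cite[Definition 7.1]{Me} is the sequence of elementary paths that
corresponds to the word $P_eX_eY_eP_{-e}^\inv$. Since $\Gamma$ has no loops or multiple
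edges, the only two letters that belong to the same edge are $X_e$ and $Y_e$. Their product
is the same for both multiplications, as $(h\oo1)(1\oo\alpha)=h\oo\alpha$ in $D^*$ and in
$\mathcal H(H)$. Hence the holonomy of $p_{e,+}$ is $K_e$. In $p_{e,-}$ the subpath
$r(\bar e)\circ r(e)$, whose holonomy is the identity map of $D^*$, is replaced by
$l(e)\circ l(\bar e)$, where $\Hol_{l(e)}=S\circ\Hol_{r(e)}\circ S$ and
$\Hol_{l(\bar e)}=S\circ\Hol_{r(\bar e)}\circ S$. As $S$ reverses products and coproducts,
the holonomy of the new subpath is $S\circ\id\circ S=\id$ as well.
\end{remark}

\subsection{Factorisation}

The following lemma is the central step. It computes $Z_a$ once along a face and once
around a vertex.

\begin{lemma}\label{lem:factor}
Let $f(v)=a_n\circ\ldots\circ a_1$, and let $c_1<\ldots<c_m$ be the arrows with target $v$.
\begin{compactenum}
\item For all $j$ one has $K_{a_j}\cdots K_{a_1}=Z_{a_j}$ and
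$\tK_{c_1}\cdots\tK_{c_j}=Z_{c_j}$. In particular, $K_{a_n}\cdots K_{a_1}=A_vB_v$.
\item The coefficients of the matrices $K_a$, for all arrows $a$ of $\Gamma$, generate the
algebra $\cE$. So do the coefficients of the matrices $\tK_a$.
\end{compactenum}
\end{lemma}
\begin{proof}
1.~By \eqref{eq:face} we have
$$P_{-a_1}=1,\qquad P_{-a_{j+1}}=P_{a_j}X_{a_j},\qquad\qquad
Q_{-c_1}=1,\qquad Q_{-c_{j+1}}=Y_{c_j}Q_{c_j},$$
where the last identity holds because $-c_{j+1}$ follows $c_j$ in its face. So both claims
are true for $j=1$, and they follow by induction from
\begin{align*}
K_{a_{j+1}}Z_{a_j}=P_{a_{j+1}}W_{a_{j+1}}\,Y_{a_j}Q_{a_j}=Z_{a_{j+1}},\qquad
Z_{c_j}\tK_{c_{j+1}}=P_{c_j}X_{c_j}\,W_{c_{j+1}}Q_{c_{j+1}}=Z_{c_{j+1}}.
\end{align*}
Finally, $P_{a_n}X_{a_n}=A_v$ and $Y_{a_n}Q_{a_n}=B_v$, so that $Z_{a_n}=A_vB_v$.

2.~Let $\cB\subset\cE$ be the subalgebra generated by either family. By 1.~it contains the
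coefficients of every matrix $Z_a$. Now $Z_a=PQ$, where $P=P_aX_a\in H^*\oo\cE$ and
$Q=Y_aQ_a\in H\oo\cE$ have counit $1$. The linear maps $D\to D$ given by
$\alpha h\mapsto\epsilon(h)\alpha$ and $\alpha h\mapsto\epsilon(\alpha)h$ therefore send
$Z_a$ to $P$ and to $Q$, respectively. It follows that $D\oo\cB$ contains all initial
segments of the products $A_v$ and all final segments of the products $B_v$ in
\eqref{eq:AB}. By \eqref{eq:types} it contains their inverses, and hence all $X_a$ and
$Y_a$. As the triangle operators generate $\cE$, we have $\cB=\cE$.
\end{proof}

\subsection{Exchange relations}

The second lemma states that the relations of Lemma \ref{lem:edge} persist when the edge is
joined to the cilia.

\begin{lemma}\label{lem:exchange}
Let $a$ be an arrow.
\begin{compactenum}
\item The three factors of $K_a$ in Definition \ref{def:K} are pairwise decoupled, and so
are those of $\tK_a$. One has $S(K_a)=K_{-a}$ and $S(\tK_a)=\tK_{-a}$.
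\item One has $K_a\perp X_c$ unless $c\leq a$ or $c\leq-a$. If $P$ is an initial segment of
$A_{\ta(a)}$ that contains the factor $X_a$, then $K_a^1P^2=R\,P^2K_a^1$.
\item One has $\tK_a\perp B_v$ unless $v\in\{\ba(a),\ba(-a)\}$. If $v=\ba(a)$, then
$B_v^1\tK_a^2=\tK_a^2B_v^1R$.
\end{compactenum}
\end{lemma}
\begin{proof}
By regularity, $\ta(a)\neq\ta(-a)$ and $\ba(a)\neq\ba(-a)$. Hence $P_a$ and $P_{-a}$
involve disjoint sets of arrows that contain neither $a$ nor $-a$, and the same is true for
$Q_a$ and $Q_{-a}$. All statements on decoupling now follow from \eqref{eq:local}, and the
formulas for the antipode from \eqref{eq:types} and Lemma \ref{lem:edge}.

In 2., the factors of $P$ to the right of $X_a$ are decoupled from $K_a$, and
$P_{-a}\perp P$. In 3., the factors of $B_v$ to the left of $Y_a$ are decoupled from
$\tK_a$, and $Q_{-a}\perp B_v$. After removing these factors, the claims reduce to
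\begin{align*}
(P_aW_a)^1(P_aX_a)^2&=P_a^1P_a^2\,R\,X_a^2W_a^1=R\,P_a^2P_a^1X_a^2W_a^1
=R\,(P_aX_a)^2(P_aW_a)^1,\\
(Y_aQ_a)^1(W_aQ_a)^2&=W_a^2Y_a^1\,R\,Q_a^1Q_a^2=W_a^2Y_a^1Q_a^2Q_a^1\,R
=(W_aQ_a)^2(Y_aQ_a)^1R,
\end{align*}
where we used first Lemma \ref{lem:edge} and then \eqref{eq:types}.
\end{proof}

\section{The isomorphism of module algebras}\label{sec:iso}

We can now prove part 1 of the theorem. By Remark \ref{rem:compare}, the following map is
the map $\chi$ of \cite{Me}.

\begin{theorem}\label{th:iso}
There is a unique algebra morphism $\chi:\cA\to\cE$ with $(\id\oo\chi)U_a=K_a$ for all
arrows $a$. It is an isomorphism.
\end{theorem}
\begin{proof}
1.~We check that the matrices $K_a$ satisfy (R1) to (R4). Lemma \ref{lem:exchange},
1.~gives (R1) and, together with Lemma \ref{lem:edge}, also (R2):
$$K_e^1K_e^2=P_e^1P_e^2\;W_e^1W_e^2\;(P_{-e}^2P_{-e}^1)^\inv
=\Delta^{op}(P_e)\,R\,\Delta(W_e)\,\Delta(P_{-e})^\inv=R\,\Delta(K_e).$$
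Suppose that $a<b$ or that $a$ and $b$ have no common vertex. In both cases $\st(b)$ is not
an endpoint of $a$, and neither $b$ nor $-b$ occurs in $K_a$. Hence
$K_a\perp W_bP_{-b}^\inv$, and it remains to move $K_a$ past $P_b$. By Lemma
\ref{lem:exchange}, 2.~we have $K_a^1P_b^2=RP_b^2K_a^1$ in the first case and
$K_a\perp P_b$ in the second. This proves (R3) and (R4).

2.~Let $\cF$ be the universal algebra generated by the coefficients of matrices $M_a$
subject to (R1) to (R4). By (R1) and (R2), the coefficients of $M_{\pm e}$ form a unital
subalgebra $\cF_e$ of dimension at most $\dim D$. By (R3), (R4) and the invertibility of
$R$, one has $\cF_e\cF_{e'}=\cF_{e'}\cF_e$ for all edges $e,e'$. Hence $\cF$ is the product
of the subalgebras $\cF_e$, and
$$\dim\cF\leq(\dim H)^{2|E|}=\dim\cA=\dim\cE.$$
By 1.~there is an algebra morphism $\cF\to\cE$ with $M_a\mapsto K_a$. It is surjective by
Lemma \ref{lem:factor} and hence bijective. In particular, $\cF$ is simple. The morphism
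$\cF\to\cA$ with $M_a\mapsto U_a$ from Lemma \ref{lem:gauge} is therefore injective, and
hence bijective as well.
\end{proof}

For part 2 we compare the gauge transformations of the two models on generators. We take
the edge holonomies for the action of $H$ and the dual edge holonomies for the action of
$H^*$.

\begin{theorem}\label{th:gauge}
Formula \eqref{eq:kitaction} defines a $D^{\oo V}$-right module algebra structure on
$\cE^{op}$ for which $\chi$ is a module morphism. In particular,
$\chi(\cA_{inv})=\cE_{inv}$. An operator is invariant at a vertex $v$ if and only if it
commutes with all operators $A_v^h$ and $B_v^\alpha$.
\end{theorem}
\begin{proof}
Let $\lhd$ be the action on $\cE$ that is transported from $\cA$ by $\chi$. We show that it
is given by \eqref{eq:kitaction}.

1.~Fix a vertex $v$, let $r=\low r1\oo\low r2$ be either $R$ or $R_{21}^\inv$, and define
$$\delta_r:\cE\to D\oo\cE,\qquad O\mapsto\low r1\oo O\lhd(\low r2)_v.$$
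In both cases $(\id\oo\Delta)r=r_{13}r_{12}$, $(\id\oo\epsilon)r=1$ and
$(\id\oo S)r=r^\inv$. By the product rule in Theorem \ref{th:MW}, the map $\delta_r$ is
thus an algebra morphism. We apply it to the coefficients of matrices and put the new copy
of $D$ in the first position. With $g_v=r$ and $g_w=1\oo1$ for $w\neq v$, we claim that
\begin{align}\label{eq:cov}
\delta_r(K_a)=g_{\ta(a)}\,K_a^2\,g_{\st(a)}^\inv,\qquad
\delta_r(Z_a)=g_{\ta(a)}\,Z_a^2\,g_{\ba(a)}^\inv,\qquad
\delta_r(\tK_a)=g_{\ba(-a)}\,\tK_a^2\,g_{\ba(a)}^\inv.
\end{align}
The first identity is \eqref{eq:Uaction}. The second follows by multiplying along a face,
using Lemma \ref{lem:factor}. For the third, let $c_1<\ldots<c_m$ be the arrows at any
vertex. Lemma \ref{lem:factor} gives $\tK_{c_1}=Z_{c_1}$ and
$\tK_{c_{j+1}}=Z_{c_j}^\inv Z_{c_{j+1}}$, and one has $\ba(-c_1)=\ta(c_1)$ and
$\ba(-c_{j+1})=\ba(c_j)$. So the third identity follows from the second.

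2.~On the other hand, Lemma \ref{lem:exchange} gives
\begin{align*}
A_v^1\,K_a^2\,(A_v^1)^\inv&=g_{\ta(a)}\,K_a^2\,g_{\st(a)}^\inv
&&\text{for }r=R_{21}^\inv,\\
(B_v^1)^\inv\,\tK_a^2\,B_v^1&=g_{\ba(-a)}\,\tK_a^2\,g_{\ba(a)}^\inv
&&\text{for }r=R.
\end{align*}
Indeed, the first line for $v=\ta(a)$ is part 2 of the lemma with $P=A_v$ and the two
copies of $D$ exchanged. The second line for $v=\ba(a)$ is part 3. Applying $S$ to the
second copy of $D$ turns each line into the same line for $-a$, which settles the cases
$v=\st(a)$ and $v=\ba(-a)$, respectively. In all other cases the two matrices on the left
are decoupled.

3.~Algebra morphisms that agree on generators are equal. Lemma \ref{lem:factor},
2.~therefore implies that for all $O\in\cE$
$$\Sigma_i\,\alpha^i\oo O\lhd(S(x_i))_v=A_v\,(1\oo O)\,A_v^\inv,\qquad\qquad
\Sigma_i\,x_i\oo O\lhd(\alpha^i)_v=B_v^\inv\,(1\oo O)\,B_v.$$
As $O$ is invariant at $v$ if and only if both left-hand sides equal $1\oo O$, this proves
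the last claim. Pairing the first equation with $S(h)$ and the second with $\alpha$ yields
$O\lhd(h)_v=A_v^{S(\low h2)}OA_v^{\low h1}$ and
$O\lhd(\alpha)_v=B_v^{S(\low\alpha1)}OB_v^{\low\alpha2}$, and hence \eqref{eq:kitaction}.
\end{proof}

\section{The quantum moduli algebra and the protected space}\label{sec:moduli}

It remains to prove part 3. The curvatures have already been computed, and the description
of $\cE_{inv}$ as a commutant identifies $\cE_{flat}$ with the operators on the protected
space.

\begin{theorem}\label{th:moduli}
One has $\chi(C_v(h\oo\alpha))=A_v^hB_v^\alpha$ for all $v\in V$, $h\in H$ and
$\alpha\in H^*$. The Hamiltonian is a projector, and $\chi$ restricts to an isomorphism from
the subalgebra $\mathcal M_\Gamma\subset\cA$ to
$$\cE_{flat}=\ham\,\cE\,\ham\cong\End(\prot).$$
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:gauge} and \ref{lem:factor} we have
$(\id\oo\chi)C_v=K_{a_n}\cdots K_{a_1}=A_vB_v$, which is the first claim. In particular,
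$\chi$ sends $C_v(\lambda)$ to $G_v=A_v^\ell B_v^\eta$. As $\chi(\cA_{inv})=\cE_{inv}$,
this shows $\chi(\mathcal M_\Gamma)=\cE_{flat}$.

To identify $\cE_{flat}$, apply \eqref{eq:Uaction} and the product rule to
$C_v=U_{a_n}\cdots U_{a_1}$. The contributions between consecutive factors cancel because
$S(\low k2)\low k1=\epsilon(k)$. This leaves
$$C_v\lhd(k)_v=\low k2\,C_v\,S(\low k1),\qquad\qquad
C_v\lhd(k)_w=\epsilon(k)\,C_v\quad\text{for }w\neq v.$$
By the second equation and Theorem \ref{th:gauge}, the operators $A_v^h$, $B_v^\alpha$
commute with those at all other vertices. Hence $\ham=\Pi_{v\in V}G_v$, with the factors in
any order. Putting $G_v$ first or last gives $A_v^h\ham=\epsilon(h)\ham$ and
$\ham B_v^\alpha=\epsilon(\alpha)\ham$.

As $\lambda$ is a trace, the two equations also show that each $G_v$ is invariant. So
$\ham$ commutes with all vertex and face operators, and these act on $\ham$ by the counit
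from both sides. It follows that $\ham\ham=\ham$ and $\ham\cE\ham\subset\cE_{inv}$.
Moreover, $\ham$ commutes with $\cE_{inv}$, since it is a product of vertex and face
operators. Hence
$$\cE_{flat}=\cE_{inv}\ham=\ham\cE_{inv}\ham\subset\ham\cE\ham\subset\cE_{inv}\ham .$$
Thus $\cE_{flat}=\ham\cE\ham$, which is the endomorphism algebra of the image $\prot$ of
the projector $\ham$.
\end{proof}

After passing to opposite algebras, Theorems \ref{th:iso}, \ref{th:gauge} and
\ref{th:moduli} are the three parts of the theorem stated in the introduction.

\end{document}
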